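\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tube}{\mathcal{T}_{\la^{-1/2}}(\gamma)}

\title[Kakeya-Nikodym averages and convexity]{On Kakeya-Nikodym averages of eigenfunctions and the convexity of the distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Blair and Sogge which bounds the $L^q$-norms of eigenfunctions, $2<q<\frac{2(d+1)}{d-1}$, in terms of their $L^2$-mass in tubes of width $\la^{-1/2}$ about geodesics. It uses no bilinear restriction estimates, decoupling, wave packets or induction on scales. A $TT^*$ argument shows that if the $L^q$-norm is nearly maximal, then a product of four outgoing waves has a large integral. The phase in this integral is a sum of four distance functions, hence convex, and integration by parts shows that the four sources must lie close to one geodesic.
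\end{abstract}
\maketitle

\section{Introduction and main results}

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $d\ge2$, with distance $d_g$, volume element $dx$ and nonnegative Laplacian $\Delta_g$. We study solutions of $\Delta_ge_\la=\la^2e_\la$ with $\la\ge1$. Write $\varPi$ for the set of geodesic segments of length one and $\mathcal T_r(\gamma)=\{x: d_g(x,\gamma)\le r\}$, and put
$$
q_c=\frac{2(d+1)}{d-1},\qquad \sigma(q)=\frac{d-1}2\Bigl(\frac12-\frac1q\Bigr).
$$
Our purpose is to give an elementary proof of the following theorem of Blair and Sogge.

\begin{theorem}\label{main}
Let $2<q<q_c$. For every $\e>0$ there is a constant $C_\e$, depending only on $\e$, $q$ and $(M,g)$, such that
\begin{multline}\label{mainineq}
\|e_\la\|_{L^q(M)}^q\le \e\la^{q\sigma(q)}\|e_\la\|_{L^2(M)}^q\\
+C_\e\la^{q\sigma(q)}\|e_\la\|_{L^2(M)}^2\sup_{\gamma\in\varPi}\Bigl(\int_{\tube}|e_\la|^2\,dx\Bigr)^{\frac{q-2}2}.
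\end{multline}
\end{theorem}

This contains \cite[Theorem 1.1]{BS15}, which is stated for $d\ge3$ and $\frac{2(d+2)}d<q<q_c$, and has an extra term $C\|e_\la\|_{L^2(M)}^q$ on the right. It characterizes the sequences of eigenfunctions which saturate Sogge's estimate \cite{S88}
\begin{equation}\label{sogge}
\|e_\la\|_{L^q(M)}\le C\la^{\sigma(q)}\|e_\la\|_{L^2(M)},\qquad 2\le q\le q_c.
\end{equation}

\begin{corollary}
Fix $2<q<q_c$. Along any sequence of $L^2$-normalized eigenfunctions,
$$
\la^{-\sigma(q)}\|e_\la\|_{L^q(M)}\to0\quad\text{if and only if}\quad \sup_{\gamma\in\varPi}\int_{\tube}|e_\la|^2\,dx\to0.
$$
\end{corollary}

\begin{proof}
One direction is \eqref{mainineq}. The other is H\"older's inequality, since the tubes have volume $O(\la^{-\frac{d-1}2})$.
\end{proof}

For surfaces these results are due to Sogge \cite{S11}, following Bourgain \cite{B09}. The proof in higher dimensions \cite{BS15} starts from a Whitney decomposition. It then uses almost orthogonality, parabolic rescaling, Lee's variable coefficient version \cite{Lee} of the bilinear restriction theorems of Wolff \cite{W} and Tao \cite{T}, and an extension of the $\e$-removal lemma of Tao and Vargas \cite{TV}. The same bilinear estimates underlie the later paper \cite{BS17}, where $\la^{-\sigma(q)}\|e_\la\|_{L^q}$ is bounded by a power of the tube mass.

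The range of exponents and the power have since been improved by Gao, Wu and Xi \cite{GWX}, by Liu and Xi \cite{LX}, and by Qian \cite{Q}. The argument of \cite{LX} is brief, but it rests on refined decoupling. The estimates in these three papers lose an arbitrarily small power of $\la$, which \eqref{mainineq} does not allow. We do not track the size of $C_\e$, and we do not recover the power bounds of \cite{BS17,GWX,LX,Q}.

The only results we quote are \eqref{sogge}, the short-time wave parametrix, and the convexity of the distance function at small scales. The idea is as follows. By the parametrix, $e_\la$ is a superposition of outgoing spherical waves $e^{i\la d_g(x,y)}$. Expanding $\int|e_\la|^4$ in this way gives phases
$$
d_g(x,y_1)-d_g(x,y_2)+d_g(x,y_3)-d_g(x,y_4),
$$
which can degenerate in many ways. But $\overline{e_\la}$ is an eigenfunction too, so it is also a superposition of \emph{outgoing} waves, and we may use instead
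$$
\Phi(x)=d_g(x,y_1)+d_g(x,y_2)+d_g(x,y_3)+d_g(x,y_4).
$$
This function is convex, and its Hessian degenerates only when the $y_j$ lie on one geodesic. To profit from a pointwise bound for $\int e^{i\la\Phi}$ we need the superpositions to have densities which are controlled in $L^1$. Lemma~\ref{replace} arranges this, one factor at a time.

That lemma is a form of the $TT^*$ argument of Tomas \cite{To}, applied to level sets as in Bourgain \cite{B91}. As in Stone's formula, we write $TT^*$ as the sum of an outgoing operator and its adjoint. Estimating an integral with convex phase along the rays from its minimum is also a classical device; see Bruna, Nagel and Wainger \cite{BNW}. We have not seen the reduction to four outgoing waves elsewhere.

In \S2 we deduce Theorem~\ref{main} from an estimate for products of four spherical waves, and in \S3 we prove that estimate.

\section{Reduction to a quadrilinear estimate}

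We work with the measure
$$
d\mu=\la^{\frac{d-1}2}\,dx,
$$
which gives the tubes bounded mass. The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$, adjoints and integral kernels all refer to $\mu$. Assume that $\|e_\la\|_{L^2(M)}=1$ and let $u=\la^{-\frac{d-1}4}e_\la$. Then $|u|^2d\mu=|e_\la|^2dx$ and $\|u\|_q=\la^{-\sigma(q)}\|e_\la\|_{L^q(M)}$, so \eqref{sogge} says that $\|u\|_q\le C$ for $2\le q\le q_c$. It therefore suffices to find $c_\e>0$ such that
\begin{equation}\label{goal}
\|u\|_q^q\ge\e\quad\Longrightarrow\quad \sup_{\gamma\in\varPi}\int_{\tube}|u|^2\,d\mu\ge c_\e .
\end{equation}
Indeed, \eqref{mainineq} then holds with $C_\e=C^qc_\e^{-(q-2)/2}$.

Fix $0<\delta<\frac1{100}$ so small that the injectivity radius exceeds $100\delta$, that balls of radius at most $\delta$ are geodesically convex, and that
\begin{equation}\label{hess}
\nabla_x^2d_g(x,y)(\omega,\omega)\ge\sin^2\angle\bigl(\omega,\nabla_xd_g(x,y)\bigr)
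\quad\text{if }0<d_g(x,y)\le3\delta,\ |\omega|=1.
\end{equation}
The last condition holds for small $\delta$ by the Hessian comparison theorem \cite[Ch.~6]{P}.

Let $P=\sqrt{\Delta_g}$, let $\B$ be the set of real-valued $\beta\in C_0^\infty((0,\delta))$, and define
$$
S_\beta=\int_0^\delta\beta(t)e^{it(\la-P)}\,dt,\qquad\beta\in\B.
$$
These operators are normal, and $\overline{S_\beta f}=S_\beta^*\bar f$. Their kernels are outgoing spherical waves: for every $N$,
\begin{equation}\label{kernel}
S_\beta(x,y)=e^{i\la d_g(x,y)}a_\la(x,y)+O_{\beta,N}(\la^{-N}).
\end{equation}
Here $\{a_\la\}_{\la\ge1}$ is bounded in $C^\infty(M\times M)$, and $a_\la$ is supported where $\ell\le d_g(x,y)\le\delta$, for some $\ell=\ell(\beta)>0$. This is the standard consequence of the wave parametrix; see \cite[Lemma 5.1.3]{Sbook}, applied to finitely many dyadic pieces of $\beta$. The usual factor $\la^{\frac{d-1}2}$ has been absorbed in $\mu$, and the sign in the exponent is the same for all $\beta\in\B$ because only positive times occur. By unitarity of $e^{-itP}$ and \eqref{kernel},
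\begin{equation}\label{bounds}
\|S_\beta f\|_2\le C_\beta\|f\|_2,\qquad\|S_\beta f\|_\infty\le C_\beta\|f\|_1.
\end{equation}

Our first lemma says that if $h$ correlates with an outgoing or an incoming wave, then it correlates with an outgoing wave whose source is $\bar h$ itself.

\begin{lemma}\label{replace}
Given $\beta\in\B$ and $c,L>0$, there is a $\beta'\in\B$, independent of $\la$, with the following property. If $\|f\|_2,\|h\|_2\le L$ and $w$ is either $S_\beta f$ or $S_\beta^*f$, then
$$
\Bigl|\int w\,h\,d\mu\Bigr|\ge c\quad\Longrightarrow\quad\Bigl|\int(S_{\beta'}\bar h)\,h\,d\mu\Bigr|\ge\frac{c^2}{4L^2}.
$$
\end{lemma}

\begin{proof}
Since $S_\beta$ is normal, in both cases $c\le|\langle w,\bar h\rangle|\le L\|S_\beta\bar h\|_2$. The function $\alpha(t)=\int\beta(s)\beta(s+t)\,ds$ is real, even and supported in $(-\delta,\delta)$, and $S_\beta^*S_\beta=\int\alpha(t)e^{it(\la-P)}dt$. Hence, for any $\beta'\in\B$,
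\begin{align*}
\frac{c^2}{L^2}\le\|S_\beta\bar h\|_2^2&=2\operatorname{Re}\int_0^\delta\alpha(t)\bigl\langle e^{it(\la-P)}\bar h,\bar h\bigr\rangle\,dt\\
&\le2\bigl|\langle S_{\beta'}\bar h,\bar h\rangle\bigr|+2L^2\|\alpha-\beta'\|_{L^1(0,\delta)}.
\end{align*}
Now choose $\beta'$ with $\|\alpha-\beta'\|_{L^1(0,\delta)}\le c^2/(4L^4)$.
\end{proof}

The other ingredient is the following estimate, whose proof we defer to \S3.

\begin{theorem}\label{quad}
Given $\beta_1,\dots,\beta_4\in\B$, there is a constant $C$ with the following property. For all $\la\ge1$ and $y_2,y_3,y_4\in M$ there is a $\gamma\in\varPi$ such that
\begin{equation}\label{quadineq}
\Bigl|\int\prod_{j=1}^4S_{\beta_j}(x,y_j)\,d\mu(x)\Bigr|\le\frac C{1+\la^{\frac12}d_g(y_1,\gamma)}\qquad\text{for all }y_1\in M.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove \eqref{goal}, so assume that $\|u\|_q^q\ge\e$. All implicit constants in this proof depend only on $\e$, $q$ and $(M,g)$. The same is true of the functions $\beta_j$, since Lemma~\ref{replace} produces them from such constants.

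\smallskip
\emph{Step 1: a first outgoing wave.} Let $E=\{|u|>\eta\}$, where $\eta^{q-2}=\e/2$. Then $\mu(E)\le\eta^{-2}$, and the integral of $|u|^q$ over $M\setminus E$ is at most $\e/2$. Thus
$$
\frac\e2\le\int_E|u|^q\,d\mu\le\|u\|_{q_c}^q\,\mu(E)^{1-q/q_c},
$$
and so $\mu(E)\approx1$. The function $f_1=\mathbf 1_Eu$ satisfies
\begin{equation}\label{f1}
|f_1|\le\eta^{-1}|u|^2,\qquad\|f_1\|_1+\|f_1\|_2\lesssim1,\qquad\int u\bar f_1\,d\mu\ge\eta^2\mu(E)\gtrsim1.
\end{equation}
Fix $\beta_0\in\B$ with integral one, so that $u=S_{\beta_0}u$ and $\bar u=S_{\beta_0}\bar u$. Lemma~\ref{replace}, with $w=u$ and $h=\bar f_1$, gives $v_1=S_{\beta_1}f_1$ such that
$$
1\lesssim\Bigl|\int v_1\bar f_1\,d\mu\Bigr|\le\int_E|uv_1|\,d\mu\le\mu(E)^{\frac12}\|uv_1\|_2.
$$
Consequently
\begin{equation}\label{start}
\int\bar u\,u\,\bar v_1v_1\,d\mu\gtrsim1,
\end{equation}
while $\|v_1\|_2+\|v_1\|_\infty\lesssim1$ by \eqref{bounds}.

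\smallskip
\emph{Step 2: three more.} We replace the factors $\bar u$, $u$ and $\bar v_1=S_{\beta_1}^*\bar f_1$ in \eqref{start}, in this order. Each time we apply Lemma~\ref{replace}, taking $w$ to be the factor in question and $h=h_j$ to be the product of the other three. Writing $f_j=\bar h_j$ and $v_j=S_{\beta_j}f_j$, we obtain successively
$$
\begin{array}{lll}
w=\bar u,&\quad h_2=u\,\bar v_1v_1,&\quad\bigl|\int u\,\bar v_1v_1v_2\,d\mu\bigr|\gtrsim1,\\[4pt]
w=u,&\quad h_3=\bar v_1v_1v_2,&\quad\bigl|\int\bar v_1v_1v_2v_3\,d\mu\bigr|\gtrsim1,\\[4pt]
w=\bar v_1,&\quad h_4=v_1v_2v_3,&\quad\bigl|\int v_1v_2v_3v_4\,d\mu\bigr|\gtrsim1.
\end{array}
$$
To justify this, note that at each stage the three factors of $h_j$ are bounded in $L^2$, and at least two of them are bounded in $L^\infty$. Hence $\|f_j\|_1+\|f_j\|_2\lesssim1$. So the lemma applies, and by \eqref{bounds} the new factor $v_j$ is again bounded in $L^2$ and in $L^\infty$.

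\smallskip
\emph{Step 3: finding the tube.} Write each $v_j$ as $\int S_{\beta_j}(x,y_j)f_j(y_j)\,d\mu(y_j)$ and integrate first in $x$, then in $y_1$. By Theorem~\ref{quad},
$$
1\lesssim\Bigl|\int v_1v_2v_3v_4\,d\mu\Bigr|\lesssim\|f_2\|_1\|f_3\|_1\|f_4\|_1\,\sup_{\gamma\in\varPi}\int\frac{|f_1(y)|\,d\mu(y)}{1+\la^{\frac12}d_g(y,\gamma)}.
$$
In view of \eqref{f1}, for every $K\ge1$ this gives
$$
1\lesssim\frac1K+\sup_{\gamma\in\varPi}\int_{\mathcal T_{K\la^{-1/2}}(\gamma)}|u|^2\,d\mu .
$$
Fix $K$ so large that the term $1/K$ can be absorbed. Then \eqref{goal} follows, because $\mathcal T_{K\la^{-1/2}}(\gamma)$ is covered by $O(K^{2d-1})$ tubes of width $\la^{-\frac12}$. To see this, recall that the geodesic flow is uniformly Lipschitz for times at most one. So each point of the wide tube lies on a unit geodesic whose initial vector is within $O(K\la^{-\frac12})$ of that of $\gamma$, and it suffices to take a $c\la^{-\frac12}$-net of these vectors in the unit tangent bundle, with $c$ small.
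\end{proof}

\section{Oscillatory integrals with convex phase}

It remains to prove Theorem~\ref{quad}. Implicit constants now depend only on $(M,g)$ and $\beta_1,\dots,\beta_4$. Fix $0<\ell<\delta$ so that the four amplitudes in \eqref{kernel} are supported where $\ell\le d_g\le\delta$. We need one fact about the distance function, which we verify at the end of the section.

\begin{lemma}\label{dist}
The following holds for all sufficiently small $0<\rho<\ell/8$. Suppose that $\ell/2\le d_g(x_0,y)\le2\delta$. Let $\omega$ be a unit vector at $x_0$, and let $s$ be the sine of the angle between $\omega$ and the direction from $x_0$ to $y$. Then $\psi(r)=d_g(\exp_{x_0}(r\omega),y)$ satisfies
$$
\psi''(r)\ge\tfrac12s^2,\qquad|\psi^{(k)}(r)|\le C_ks^2,\qquad k\ge2,\quad0\le r\le2\rho.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{quad}]
The right side of \eqref{quadineq} is $\gtrsim\la^{-\frac12}$, so the errors in \eqref{kernel} can be ignored. Fix a small $\rho$ as in Lemma~\ref{dist}. After inserting a fixed finite partition of unity, we must estimate
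$$
I=\la^{\frac{d-1}2}\int e^{i\la\Phi(x)}A(x)\,dx,\qquad\Phi(x)=\sum_{j=1}^4d_g(x,y_j),
$$
where $A$ is bounded in $C^\infty$ and supported in an open ball $B$ of radius $\rho$. If $A$ does not vanish identically, then the $y_j$ are within $2\delta$ of one another, and
$$
\ell/2\le d_g(x,y_j)\le2\delta\qquad\text{for }x\in\overline B,\quad1\le j\le4.
$$

Suppose first that $y_2,y_3,y_4$ are within $\rho$ of one another. If $\rho$ is small enough, the unit vectors $\nabla_xd_g(x,y_j)$, $j=2,3,4$, differ by at most $\frac12$ on $\overline B$. Then $|\nabla\Phi|\ge1$ there, so $I=O(\la^{-N})$ and any $\gamma$ will do.

Otherwise we may relabel $y_2,y_3,y_4$ so that $\rho<d_g(y_2,y_3)\le2\delta$. Let $\gamma\in\varPi$ be centered at $y_2$ and contain the minimizing segment from $y_2$ to $y_3$. It depends neither on $y_1$ nor on $B$. Put $D=d_g(y_1,\gamma)$.

Let $x_0$ be a point where $\Phi$ attains its minimum over $\overline B$, and use polar coordinates $x=\exp_{x_0}(r\omega)$. Then
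$$
I=\la^{\frac{d-1}2}\int_{S^{d-1}}J(\omega)\,d\omega,\qquad J(\omega)=\int_0^{2\rho}e^{i\la\phi(r)}\tilde A(r,\omega)\,r^{d-1}\,dr.
$$
Here $\phi(r)=\Phi(\exp_{x_0}(r\omega))$, and $\tilde A$ has bounded derivatives and vanishes near $r=2\rho$. Let $s_j$ be the sine of the angle between $\omega$ and the direction from $x_0$ to $y_j$, and set
$$
b=b(\omega)=s_1^2+s_2^2+s_3^2+s_4^2.
$$
We claim that, for every $\omega$,
\begin{align}
|J(\omega)|&\lesssim(1+\la b)^{-\frac d2},\label{radial}\\
D^2&\lesssim b.\label{collinear}
\end{align}
These two bounds finish the proof. They give $|J|\lesssim(1+\la D^2+\la s_1^2)^{-d/2}$, and so
$$
|I|\lesssim\la^{\frac{d-1}2}\int_0^\infty(1+\la D^2+\la\theta^2)^{-\frac d2}\,\theta^{d-2}\,d\theta=C(1+\la D^2)^{-\frac12}.
$$

To prove \eqref{radial}, we may assume that $\la b>1$ and that the ray meets $B$ for some $0<r\le2\rho$. Since $\overline B$ is convex, an initial segment of the ray lies in $\overline B$, and the choice of $x_0$ forces $\phi'(0)\ge0$. Adding the four estimates of Lemma~\ref{dist}, we get
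$$
\phi'(r)\ge\tfrac12br,\qquad|\phi^{(k)}(r)|\lesssim_kb,\qquad k\ge2,\quad0\le r\le2\rho.
$$
Let $r_0=(\la b)^{-\frac12}$ and take a smooth dyadic partition of unity in $r$. The part $r\lesssim r_0$ contributes $O(r_0^d)$. On the part where $r\approx R=2^mr_0\lesssim1$, $m\ge1$, substitute $r=R\tau$. The phase becomes $4^m\tilde\phi(\tau)$, where $\tilde\phi(\tau)=\phi(R\tau)/(bR^2)$ has first derivative $\gtrsim1$ and bounded higher derivatives. After $d$ integrations by parts, this part is $O(R^d4^{-md})=O(r_0^d2^{-md})$. Summing in $m$ gives \eqref{radial}.

To prove \eqref{collinear}, we may assume that $b$ is small. The geodesic $x(r)=\exp_{x_0}(r\omega)$ passes close to each $y_j$: for $r_j=\pm d_g(x_0,y_j)$, with a suitable sign,
$$
d_g(x(r_j),y_j)\lesssim s_j\le b^{\frac12}.
$$
In particular $|r_3-r_2|\ge\frac12d_g(y_2,y_3)\ge\rho/2$, so that $\kappa=(r_1-r_2)/(r_3-r_2)$ is bounded. The map $F(p,p')=\exp_p(\kappa\exp_p^{-1}p')$ is therefore uniformly Lipschitz for $d_g(p,p')\le10\delta$, and $F(x(r_2),x(r_3))=x(r_1)$. It follows that $y_1$ is within $O(b^{\frac12})$ of $F(y_2,y_3)$. This point lies on the geodesic through $y_2$ and $y_3$, at arc length
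$$
|\kappa|\,d_g(y_2,y_3)\le2|r_1-r_2|\le8\delta<\tfrac12
$$
from $y_2$. So it belongs to $\gamma$, which proves \eqref{collinear}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dist}]
For $|r|\le\ell/4$, the function $\psi''(r)$ depends smoothly on $(r,x_0,y,\omega)$, which ranges over a compact set, and it is nonnegative by \eqref{hess}. Let $\omega_0$ be the direction from $x_0$ to $y$. If $\omega=\pm\omega_0$, then $\psi(r)=d_g(x_0,y)\mp r$, so $\psi''(r)=0$. This is a minimum in $\omega$, so the $\omega$-gradient of $\psi''(r)$ vanishes at $\pm\omega_0$ as well. Both statements hold for every $r$, and therefore they remain true for $\psi^{(k)}(r)$, $k\ge2$. Taylor's formula in $\omega$ about the nearer of $\pm\omega_0$ now gives $|\psi^{(k)}(r)|\le C_ks^2$. Finally, $\psi''(0)\ge s^2$ by \eqref{hess}, and so $\psi''(r)\ge(1-C_3r)s^2\ge\frac12s^2$ for $0\le r\le2\rho$, provided that $4C_3\rho\le1$.
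\end{proof}

\end{document}
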